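\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\va}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\co}{\mathbb C}
\newcommand{\bb}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bp}{\mathbf p}
\newcommand{\tl}{\par\smallskip$\triangleleft$\ }
\newcommand{\tr}{\ $\triangleright$\par\medskip}
\newcommand{\head}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\st}[1]{\par\medskip{\bf #1.}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A description of extremely injective and extremely flat}
\centerline{\bf normed modules over $C^*$-algebras}

\head{Introduction: the main results, with comments}

\noindent Which modules can replace the scalar field in the Hahn--Banach theorem? Which modules preserve isometries under the projective tensor product? We answer both questions for modules over an arbitrary unital $C^*$-algebra.

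Scalars are complex. Unless otherwise stated, $A$ is a unital $C^*$-algebra, and normed modules are unital and contractive.

\st{Definition} (Cf.~\cite{He1,He2}.) A right normed $A$-module $J$ is {\it extremely injective} if, whenever $X$ is a submodule of a right normed module $Y$, each bounded morphism $X\to J$ extends to a morphism $Y\to J$ of the same norm. A left normed module $Z$ is {\it extremely flat} if each isometric morphism $X\to Y$ induces an isometry $X\otimes_AZ\to Y\otimes_AZ$ of projective module tensor products.

\medskip
A module $Z$ is extremely flat exactly when $Z^*$ is extremely injective \cite[Prop.~1.1]{He2}. So flatness is not affected by completion. An extremely injective module is complete, since its identity map extends to the completion. We therefore take $J$ and $Z$ to be Banach modules, and we say just {\it injective} and {\it flat}. (Later literature says `metrically injective' and `metrically flat'. The relative notions of Banach homology do not occur below.)

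For $A=\co$ the answers are classical. By the theorem of Nachbin, Goodner, Kelley and Hasumi \cite{Ke,Has}, the injective spaces are the spaces $C(\Om)$ with $\Om$ {\it Stonean}, that is, compact and extremally disconnected. By the theorem of Grothendieck \cite{Gr}, the flat spaces are the spaces $L_1(\mu)$.

For modules, Hamana \cite{Ham} constructed injective envelopes, characterized the injective modules over discrete group algebras, and studied self-injective $C^*$-algebras. Helemskii \cite{He1} and Wittstock \cite{Wi} proved flatness theorems over $\bb(H)$ and over properly infinite $C^*$-algebras, with $X$ and $Y$ restricted to semi-Ruan modules. Our starting point is \cite{He2}, where the algebra is $c_0$ and all three modules $X,Y,Z$ are homogeneous. Without restrictions on $X$ and $Y$, Nemesh \cite{Ne} obtained criteria for annihilator modules, cyclic modules, ideals and many particular modules of analysis. We know of no earlier description of all injective or all flat modules over a non-commutative $C^*$-algebra, or even over $C[0,1]$. Here we put no restrictions on $X$, $Y$ or the module under test.

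Let $\Om$ be Stonean. Suprema and infima of functions on $\Om$ are taken in the order complete lattice of real continuous functions. A {\it partition} is a family of pairwise orthogonal projections in $C(\Om)$ with supremum 1.

\st{Definition} A right Banach $A$-module $J$ is an {\it $\Om$-module} if it has a unital action of $C(\Om)$, commuting with that of $A$, and a map $|\cdot|:J\to C(\Om)_+$ such that
$$|x+y|\le|x|+|y|,\quad |xa|\le\|a\|\,|x|,\quad |fx|=|f|\,|x|,\quad \|x\|=\|\,|x|\,\|_\infty$$
for $a\in A$ and $f\in C(\Om)$. We also require that for each partition $(e_\nu)$ and each bounded family $(x_\nu)$ in $J$ there be $x\in J$ with $e_\nu x=e_\nu x_\nu$ for all $\nu$. This $x$ is unique and is called a {\it mixing} of the $x_\nu$. (Thus $J$ is a Banach--Kantorovich space \cite{Ku}.) The $\Om$-module $J$ is {\it additive} if
$$\sup\{|xa+yb|:\ \|a\|,\|b\|\le1\}=|x|+|y|\qquad(x,y\in J).$$

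A closed submodule is {\it saturated} if it is stable under $C(\Om)$ and under mixings. We write $\la S\ra$ for the least saturated submodule containing $S$. A saturated submodule $W$ is {\it locally cyclic} if any two of its elements lie in $\la z\ra$ for some $z\in W$.

Here is the model example. For a set $I$, let $E_I$ be the left module of finitely supported rows $\xi=(\xi_i)_{i\in I}$ over $A$, with the norm $\|\sum\xi_i\xi_i^*\|^{1/2}$. The space $\bb(E_I,C(\Om))$ of bounded operators is an $\Om$-module, with
$$(\va a)(\xi):=\va(a\xi),\qquad |\va|:=\sup\{|\va(\xi)|:\|\xi\|\le1\}.$$
If $I$ is a singleton, it is $\bb(A,C(\Om))$.

\st{Theorem I} {\it The following properties of a right Banach $A$-module $J$ are equivalent:

(i) $J$ is injective;

(ii) $J$ can be made an additive $\Om$-module for some Stonean $\Om$;

(iii) $J$ is isometrically isomorphic to a locally cyclic saturated submodule of some $\bb(E_I,C(\Om))$.

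\noindent All saturated submodules of $\bb(A,C(\Om))$ are injective. If $A=C(K)$, they are the bands of the Banach lattice $\bb(C(K),C(\Om))$, and every injective module is isometrically isomorphic to such a band.}

\medskip
The space $\Om$ is essentially determined by $J$ (Proposition 2.2). When it is a point, we can list the modules up to isomorphism. Call $J$ {\it indecomposable} if it is not the $l_\infty$-sum of two non-zero submodules. For $\va\in A^*$ and $v\in A^{**}$ put $(v\va)(b):=\va(bv)$. Given a family $\bp=(p_i)_{i\in I}$ of projections in $A^{**}$, let $L_1(\bp)$ be the closure in $E_I^*$ of the finite sums $\xi\mapsto\sum\va_i(\xi_i)$ with $\va_i\in p_iA^*$. It is a corner of a non-commutative $L_1$-space.

\st{Theorem II} {\it The following properties of $J$ are equivalent:

(i) $J$ is injective and indecomposable;

(ii) $\sup_u\|x+yu\|=\|x\|+\|y\|$ for all $x,y\in J$, where $u$ runs over the unitaries of $A$;

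(iii) $J$ is isometrically isomorphic to some $L_1(\bp)$ with
$$\sum\nolimits_i\tau(p_i)\le1\quad\text{for every tracial state $\tau$ of $A$.}\eqno(*)$$
Two modules $L_1(\bp)$ and $L_1(\mathbf q)$ are isometrically isomorphic if and only if the matrices ${\rm diag}(p_i)$ and ${\rm diag}(q_j)$ are Murray--von Neumann equivalent over $A^{**}$.}

\medskip
We turn to flatness. For $x,y$ in a left Banach module $Z$ put
$$\rho(x,y):=\inf\Big\{\sum_{k=1}^n\|z_k\|:\ x=\sum_{k=1}^na_kz_k,\ \ y=\sum_{k=1}^nb_kz_k,\ \ \|a_k\|,\|b_k\|\le1\Big\}.$$
Clearly, $\max(\|x\|,\|y\|)\le\rho(x,y)\le\|x\|+\|y\|$.

\st{Definition} The module $Z$ is {\it elementary} if $\rho(x,y)=\max(\|x\|,\|y\|)$ for all $x,y$. Let $\mu$ be a direct sum of finite measures. We call $Z$ a {\it $\mu$-module} if it has a unital action of $L_\infty(\mu)$, commuting with that of $A$, and a map $|\cdot|:Z\to L_1(\mu)_+$ such that
$$|x+y|\le|x|+|y|,\quad|ax|\le\|a\|\,|x|,\quad|fx|=|f|\,|x|,\quad\|x\|=\int|x|\,d\mu.$$

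\st{Theorem III} {\it Let $Z$ be a left Banach $A$-module.

(a) $Z$ is flat if and only if, for some $\mu$, it can be made a $\mu$-module with
$$\rho(x,y)=\int\max(|x|,|y|)\,d\mu\qquad(x,y\in Z).\eqno(**)$$

(b) If $A$ and $Z$ are separable, then $Z$ is flat if and only if it is isometrically isomorphic to an $L_1$-direct integral of elementary modules.

(c) $Z$ is elementary if and only if $Z^*$ is isometrically isomorphic to some $L_1(\bp)$ satisfying $(*)$. For $A=C(K)$, the elementary modules are the modules of continuous sections of upper semicontinuous Banach bundles over $K$ with fibres of dimension at most one.}

\medskip
For example, a Hilbert $C^*$-module is flat exactly when its dimension with respect to each tracial state is at most 1 (Corollary 6.1). The theorems also apply to essential modules, and to their duals, over $C^*$-algebras without identity (Proposition 6.3). Other modules over non-unital algebras are covered only under the hypothesis stated there.

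Let us comment on the proofs. Injective modules are additive over every unital Banach algebra (Section 2). The converse is the main point, and it fails already for the disc algebra (Example 6.4). Over a $C^*$-algebra, additivity lets us rotate any sequence of vectors so that their norms add exactly. This places separable pieces of the module inside duals of $C^*$-algebras, and implies that the nearest-point map onto a saturated submodule is linear. That map extends the morphisms (Section 3). Section 4 gives the concrete models, and Section 5 treats flatness by duality.

Several ideas are borrowed. Minimal seminorms and idempotent positive maps are familiar from the theory of injective envelopes, as developed by Hamana. The form of Theorem I was suggested by Haydon's description of injective Banach lattices \cite{Hay} and by Kusraev's interpretation of them as Boolean-valued $L_1$-spaces (see \cite{KK}). Lemma 3.3 is an elementary substitute for Boolean-valued transfer.

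\head{1. Preliminary facts}

Let $g=\sup g_\alpha$ in $C(\Om)$ and $\e>0$. Each non-empty clopen set contains a non-empty clopen set on which some $g_\alpha$ exceeds $g-\e$. By Zorn's lemma there are a partition $(e_\nu)$ and indices $\alpha_\nu$ with $e_\nu g_{\alpha_\nu}\ge e_\nu(g-\e)$. We refer to these facts, and to their analogues for infima, as {\it exhaustion}.

An {\it $\Om$-seminorm} on an algebraic right $A$-module $Y$ is a subadditive map $q:Y\to C(\Om)_+$ with $q(ya)\le\|a\|q(y)$. Put
$$N(y_1,\dots,y_n):=\sup\{q(y_1a_1+\dots+y_na_n):\ \|a_k\|\le1\}.$$
We call $q$ {\it additive} if $N(x,y)=q(x)+q(y)$ for all $x,y$. Then $N(y_1,\dots,y_n)=\sum q(y_k)$, by induction. By the Russo--Dye theorem the unit ball of $A$ is the closed convex hull of the unitaries. Since unitaries preserve $q$, we have
$$N(x,y)=\sup\{q(x+yu):\ u\text{ unitary}\}.\eqno(1.1)$$

A linear map $f$ from an $\Om$-module $J$ to $C(\Om)$ is {\it dominated} if $|f(x)|\le|x|$ for all $x$. We shall use the Hahn--Banach--Kantorovich theorem \cite{Ku} in the following form. Let $f_0$ be a real-linear map from a real subspace of $J$ to $C(\Om,\mathbb R)$, with $f_0(x)\le|x|$. Then ${\rm Re}\,f$ extends $f_0$ for some dominated $f$. In particular, for each $g\in J$ there is a dominated $f$ with $f(g)=|g|$.

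\st{Proposition 1.1} {\it (a) Let $T$ be a morphism between $\Om$-modules with $|Tx|\le|x|$. Then its kernel is saturated. If $|Tx|=|x|$ for all $x$, its image is saturated.

(b) For any $A$-submodule $X$ of an $\Om$-module $J$,
$$\la X\ra=\{x\in J:\ \inf\nolimits_{y\in X}|x-y|=0\}.$$

(c) Let $q_1,q_2:J\to C(\Om)_+$ be subadditive and bounded above by $c|\cdot|$ for a constant $c$. If $q_1\le q_2$ on $X$, then $q_1\le q_2$ on $\la X\ra$.}

\tl (a) For a projection $e$ we have $(1-e)T(ex)=0=eT((1-e)x)$. So $T$ commutes with projections, hence with $C(\Om)$ and with mixings.

(b) The map $d(x):=\inf_{y\in X}|x-y|$ is an $\Om$-seminorm, $d\le|\cdot|$, and $ex=ex'$ implies $ed(x)=ed(x')$. So its kernel is a closed submodule stable under mixings. It is stable under $C(\Om)$ too, since $ex$ is a mixing of $x$ and $0$. Conversely, if $d(x)=0$, exhaustion gives a partition $(e_\nu)$ and $y_\nu\in X$ with $e_\nu|x-y_\nu|\le\e$. The mixing of the bounded family $(e_\nu y_\nu)$ lies in $\la X\ra$ and is within $\e$ of $x$.

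(c) For $y\in X$ we have $q_1(x)\le q_2(x)+2c|x-y|$. Apply (b).\tr

\st{Proposition 1.2} {\it Over any unital Banach algebra $A$, the modules $l_\infty(\Lambda,A^*)$ are injective, and each right normed module embeds isometrically in one of them.}

\tl Bounded morphisms $X\to A^*$ correspond isometrically to functionals $f\in X^*$, through $x\mapsto(a\mapsto f(xa))$. Injectivity now follows from the Hahn--Banach theorem. For the embedding, let $\Lambda$ be the unit ball of $X^*$.\tr

\st{Proposition 1.3} {\it (a) The closed right submodules of $A^*$ are the spaces $pA^*$, where $p\in A^{**}$ is a projection. The distance from $\va$ to $pA^*$ is $\|(1-p)\va\|$.

(b) For $\va\in A^*$ and a contraction $v\in A^{**}$,
$$\|v\va\|^2+\|(1-v^*v)^{1/2}\va\|^2\le\|\va\|^2.$$
In particular, $\|p\va\|^2+\|(1-p)\va\|^2\le\|\va\|^2$.}

\tl (a) This is well known (cf.~\cite[III.2]{Ta}): the annihilator of the submodule is a weak* closed left ideal, and so equals $A^{**}(1-p)$. The distance formula holds because $p$ and $1-p$ act contractively.

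(b) Put $w:=(1-v^*v)^{1/2}$. For contractions $b,c\in A$ and $s^2+t^2=1$, the element $sbv+tcw$ is the product of a contractive row and a contractive column. Hence $|s(v\va)(b)+t(w\va)(c)|\le\|\va\|$. Take the supremum.\tr

We also need two facts on {\it $M$-projections}, that is, projections $\pi$ with $\|x\|=\max(\|\pi x\|,\|x-\pi x\|)$. Any two of them commute. On a dual space, each is the adjoint of an {\it $L$-projection}, that is, one with $\|z\|=\|\pi z\|+\|z-\pi z\|$. See \cite[Theorems I.1.9 and I.1.10]{HWW}.

\head{2. Injective modules are additive}

In this section $A$ may be any unital Banach algebra with $\|1\|=1$.

\st{Theorem 2.1} {\it Every injective module $J$ can be made an additive $\Om$-module for some Stonean $\Om$.}

\tl Regard $J$ as a submodule of $Y:=l_\infty(\Lambda,A^*)$. Let $P:Y\to J$ be a contractive morphism that is the identity on $J$. For $y\in Y$ define $n(y)\in l_\infty(\Lambda)$ by $n(y)(\lambda):=\|y_\lambda\|$.

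\smallskip
$1^0$. {\it There is a positive unital idempotent operator $Q$ on $l_\infty(\Lambda)$ with $n(Py)\le Qn(y)$ for all $y$.}

For $\lambda\in\Lambda$ and $0\le h\in l_\infty(\Lambda)$ put
$$m_\lambda(h):=\sup\{|(Py)_\lambda(1)|:\ n(y)\le h\}.$$
This function is positively homogeneous. It is superadditive, since $y$ can be multiplied by a unimodular scalar. It is subadditive, since any $y$ with $n(y)\le h_1+h_2$ splits as $y_1+y_2$ with $n(y_k)\le h_k$. So $m_\lambda$ extends to a positive functional of norm at most 1. Adding a multiple of a point evaluation, we make it a state. Since $(Py)_\lambda(a)=(P(ya))_\lambda(1)$, we get $\|(Py)_\lambda\|\le m_\lambda(n(y))$.

Hence the set $\mathcal S$ of positive unital operators $M$ on $l_\infty(\Lambda)$ satisfying $n(Py)\le Mn(y)$ for all $y$ is non-empty. It is compact in the point-weak* topology. It is a semigroup, because
$$n(Py)=n(P^2y)\le Mn(Py)\le MM'n(y).$$
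The map $M\mapsto MM'$ is continuous for each $M'$. By the lemma of Ellis \cite{El}, a compact Hausdorff semigroup with this continuity property contains an idempotent $Q$.

\smallskip
$2^0$. {\it The space $\Om$ and the map $|\cdot|$.}

By the Choi--Effros theorem \cite[Thm.~3.1]{CE}, the range $C$ of $Q$ is a $C^*$-algebra with the product $Q(fg)$ and with the inherited norm, involution and order. It is commutative. It is order complete, since $Q$ takes the pointwise supremum of a bounded family in $C$ to its supremum in $C$. So there is an isomorphism $f\mapsto\hat f$ of $C$ onto $C(\Om)$ with $\Om$ Stonean.

For $\om\in\Om$ consider the state $\sigma_\om(h):=\widehat{Qh}(\om)$ of $l_\infty(\Lambda)$. For $f\in C$ we have $\sigma_\om(f)=\hat f(\om)$ and $\sigma_\om(f\bar f)=|\hat f(\om)|^2$. Thus $\sigma_\om(|f-\hat f(\om)|^2)=0$, and the Cauchy--Schwarz inequality gives
$$\sigma_\om(|f|h)=|\hat f(\om)|\,\sigma_\om(h)\qquad(h\in l_\infty(\Lambda)).\eqno(2.1)$$
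For $x\in J$ put $|x|:=\widehat{Qn(x)}$. This is an $\Om$-seminorm. Since $n(x)\le Qn(x)\le\|x\|$, we have $\|\,|x|\,\|_\infty=\|x\|$.

To prove additivity, take $x,y\in J$, and let $g\in C$ correspond to $N(x,y)$. For contractions $a,b$ and $\lambda\in\Lambda$,
$$g(\lambda)\ge Qn(xa+yb)(\lambda)\ge n(xa+yb)(\lambda)\ge|x_\lambda(a)+y_\lambda(b)|.$$
Hence $g\ge n(x)+n(y)$. Applying $Q$, we get $N(x,y)\ge|x|+|y|$.

\smallskip
$3^0$. {\it The action of $C(\Om)$.}

For $f\in C$ and $x\in J$ put $\hat f\cdot x:=P(fx)$, where $fx$ is the pointwise product in $Y$. This bilinear operation commutes with $A$, and $1\cdot x=x$. By $1^0$ and (2.1),
$$|\hat f\cdot x|(\om)\le\sigma_\om(|f|n(x))=|\hat f(\om)|\,|x|(\om).$$
In particular, $e\cdot(e'\cdot x)=0$ for orthogonal projections $e,e'$. Taking $e'=1-e$, we get $e\cdot(e\cdot x)=e\cdot x$. So the operation is associative on step functions, and by continuity on $C(\Om)$. For invertible $\hat f$, the last inequality applied to $1/\hat f$ gives $|\hat f\cdot x|=|\hat f|\,|x|$. Invertible step functions are dense, so this holds for all $\hat f$.

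\smallskip
$4^0$. {\it Mixings exist.}

Given a partition $(e_\nu)$, embed $J$ isometrically in the $l_\infty$-sum $\Pi$ of the modules $e_\nu J$ by $x\mapsto(e_\nu x)$. Let $R:\Pi\to J$ be a contractive morphism that is the identity on $J$. Suppose that the $\nu$-th coordinate of $y\in\Pi$ is zero, and put $z:=e_\nu Ry$. For all $t>0$,
$$(1+t)\|z\|=\|e_\nu R(y+tz)\|\le\max(\|y\|,t\|z\|).$$
Hence $z=0$. It follows that $R((e_\nu x_\nu)_\nu)$ is a mixing of the $x_\nu$.\tr

Call an $\Om$-module {\it full} if $eJ\ne0$ for each projection $e\ne0$. This can always be arranged by deleting a clopen subset of $\Om$.

\st{Proposition 2.2} {\it Let $J$ be a full additive $\Om$-module. Its decompositions into $l_\infty$-sums of two submodules are exactly $eJ\oplus(1-e)J$, where $e$ is a projection in $C(\Om)$. Consequently, the Banach $A$-module $J$ determines $\Om$ and $|\cdot|$.}

\tl Each $e$ acts as an $M$-projection, and $|x|(\om)=\inf\{\|ex\|:e(\om)=1\}$. Let $J=J_1\oplus_\infty J_2$. The projection onto $J_1$ commutes with every $e$, so $|x+y|=\max(|x|,|y|)$ for $x\in J_1$, $y\in J_2$. Additivity then gives $|x|\,|y|=0$. Let $e$ be the indicator of the closure of $\bigcup_{x\in J_1}\{|x|>0\}$. Then $J_1=eJ$ and $J_2=(1-e)J$. The last assertion follows by Stone duality.\tr

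\head{3. Additive modules are injective}

From now on $A$ is again a $C^*$-algebra, and $u$ denotes a unitary of $A$.

\st{Lemma 3.1} {\it Let $J$ be an additive $\Om$-module, and let $x_n\in J$ satisfy $\sum\|x_n\|<\infty$. Then there are $x_n'\in J$ such that
$$\inf\nolimits_u|x_n'-x_nu|=0\quad\text{for all $n$,}\qquad\Big|\sum x_n'\Big|=\sum|x_n|.$$
In particular, $|x'_n|=|x_n|$ and $x_n\in\la x_n'\ra$.}

\tl Let $U(x)$ be the set of mixings of the elements $xu$. For $w\in U(x)$ we have $|w|=|x|$ and $\inf_u|w-xu|=0$. We claim that
$$|w+w'|^2+|w-w'|^2\le4|x|^2\qquad(w,w'\in U(x)).\eqno(3.1)$$
It suffices to take $w=xu$ and $w'=xv$ with $u,v$ unitary. The row $(u+v,u-v)$ has norm 2. So, for $s,t\ge0$ with $s^2+t^2=1$, additivity gives
$$s|w+w'|+t|w-w'|=\sup_{\|a\|,\|b\|\le1}\big|x\big(s(u+v)a+t(u-v)b\big)\big|\le2|x|.$$
This proves (3.1).

Choose a sequence $n(1),n(2),\dots$ taking each value infinitely often. Put $z_0:=0$. By (1.1) and exhaustion, we can choose successively $w_k\in U(x_{n(k)})$ such that $z_k:=z_{k-1}+w_k$ satisfies
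$$|z_k|\ge|z_{k-1}|+|w_k|-2^{-k}.$$
Let $G\subset\{m+1,\dots,l\}$. Then
$$|z_m|+\sum_{m<k\le l}|w_k|-2^{-m}\le|z_l|\le|z_m|+\Big|\sum_{k\in G}w_k\Big|+\sum_{m<k\le l,\ k\notin G}|w_k|.$$
Therefore
$$\Big|\sum_{k\in G}w_k\Big|\ge\sum_{k\in G}|w_k|-2^{-m}.\eqno(3.2)$$
If $l>k>m$ and $n(k)=n(l)=n$, then (3.2) gives $|w_k+w_l|\ge2|x_n|-2^{-m}$. By (3.1), $\|w_k-w_l\|^2\le2^{2-m}\|x_n\|$. So the $w_k$ with $n(k)=n$ converge to some $x_n'$. Passing to the limit in (3.2), we get $|\sum_{n\le r}x_n'|=\sum_{n\le r}|x_n|$ for each $r$. Let $r\to\infty$.\tr

\st{Corollary 3.2} {\it Let $J$ be a separable right Banach module whose norm is additive (that is, $J$ is additive over a one-point space). Then $J$ is isometrically isomorphic to a submodule of $A^*$.}

\tl Take $x_n$ with $\sum\|x_n\|<\infty$ whose scalar multiples are dense in $J$. Let $x_n'$ be as in Lemma 3.1, and choose a functional $f$ with $\|f\|\le1$ and $f(\sum x_n')=\sum\|x_n\|$. Then $f(x_n')=\|x_n\|$, so $\sup_u|f(x_nu)|=\|x_n\|$ for each $n$. The contractive morphism $x\mapsto(a\mapsto f(xa))$ thus preserves the norm on a dense set.\tr

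The next lemma transfers this corollary to arbitrary $\Om$ and to non-separable algebras.

\st{Lemma 3.3} {\it Let $q$ be an additive $\Om$-seminorm on $Y$, and let $S\subset Y$ and $S'\subset A$ be countable. For each $\om$ in a dense subset of $\Om$ there are a separable $C^*$-subalgebra $B\subset A$, containing $S'$ and $1$, and a $B$-morphism $\theta:Y_0\to B^*$, where $Y_0:={\rm span}(SB)$, such that}
$$\|\theta y\|=q(y)(\om)\qquad(y\in Y_0).$$

\tl Enumerate $S$ as $s_1,s_2,\dots$, and enumerate $S'\cup(\mathbb Q+i\mathbb Q)1$ as $c_1,c_2,\dots$. Start with any non-empty clopen set $V_1$ and with $D_1:=\{0,1\}$. Given a non-empty clopen $V_j$ and a finite $D_j\subset A$, consider the finite set
$$Y_j:=\{s_1a_1+\dots+s_ja_j:\ a_k\in D_j\}.$$
By (1.1), after shrinking $V_j$ finitely many times we obtain a non-empty clopen $V_{j+1}\subset V_j$ and unitaries $u_{x,y}$ such that
$$q(x+yu_{x,y})>q(x)+q(y)-1/j\quad\text{on }V_{j+1}\qquad(x,y\in Y_j).$$
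Let $D_{j+1}$ consist of these unitaries, of $c_j$, and of the elements of $D_j+D_j$, $D_jD_j$ and $D_j^*$.

By compactness there is $\om\in\bigcap V_j$. The closure $B$ of $\bigcup D_j$ is a separable $C^*$-algebra. The increasing union $\bigcup Y_j$ is dense in $Y_0$ for the seminorm $q(\cdot)(\om)$. So the Hausdorff completion of $Y_0$ is a separable Banach $B$-module, and its norm is additive by construction. Apply Corollary 3.2 over $B$.\tr

We call $(\om,B,\theta)$ a {\it localization} of $(S,S')$. To prove an inequality between continuous functions on $\Om$, it suffices to check it at the points of localizations.

\st{Proposition 3.4} {\it Let $q$ be an additive $\Om$-seminorm on $Y$. Let $W\subset Y$ be a submodule that is an $\Om$-module with $|w|=q(w)$. Then for each $y\in Y$ there is a unique $P_Wy\in W$ with
$$q(y-P_Wy)=\inf\nolimits_{w\in W}q(y-w).$$
The map $P_W$ is a morphism, it is the identity on $W$, and
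$$q(P_Wy)^2+q(y-P_Wy)^2\le q(y)^2.\eqno(3.3)$$
If $A$ is commutative, then $q(P_Wy)+q(y-P_Wy)=q(y)$.}

\tl Denote the infimum by $d$. Exhaustion gives a partition $(e_\nu)$ and $v_\nu\in W$ with $e_\nu q(y-v_\nu)\le d+1/n$. The family $(e_\nu v_\nu)$ is bounded, and its mixing $w_n\in W$ satisfies $q(y-w_n)\le d+1/n$.

Take a localization with $S$ containing $y$ and all $w_n$. By Proposition 1.3(a), the closure of $\theta(W\cap Y_0)$ is $pB^*$ for a projection $p$. The distance from $\theta y$ to it is at least $d(\om)$ by the definition of $d$, and at most $d(\om)$ because $w_n\in Y_0$. So $\|(1-p)\theta y\|=d(\om)$. Proposition 1.3(b) now gives
$$\|p\theta y-\theta w\|^2\le q(y-w)(\om)^2-d(\om)^2\qquad(w\in W\cap Y_0).\eqno(3.4)$$
For $w=w_n$ the right side is at most $c/n$, where $c:=2\|q(y)\|_\infty+1$. Hence $|w_n-w_m|\le\sqrt{c/n}+\sqrt{c/m}$ on a dense set, and so everywhere. The $w_n$ converge in $W$, and their limit attains the infimum.

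Let $w$ be any element attaining the infimum. We may take $w_n=w$ above. Then (3.4) shows that
$$\theta w=p\theta y\eqno(3.5)$$
in every localization with $y,w\in S$. Putting two such elements in $S$, we obtain uniqueness.

Next, put $y$, $y'$, $y+y'a$ and their images under $P_W$ in $S$, and put $a$ in $S'$. Since $p\theta$ is a $B$-morphism, (3.5) gives $P_W(y+y'a)=P_Wy+(P_Wy')a$. In the same way, (3.3) follows from (3.5) and Proposition 1.3(b). For commutative $B$ we have $\|p\va\|+\|(1-p)\va\|=\|\va\|$, which gives the last assertion.\tr

To use this proposition, we need an additive seminorm on the larger module.

\st{Lemma 3.5} {\it Let an additive $\Om$-module $J$ be isometrically embedded as a submodule in a normed module $Y$. Then $|\cdot|$ extends to an additive $\Om$-seminorm $q$ on $Y$ with $q(y)\le\|y\|$.}

\tl Consider all $\Om$-seminorms on $Y$ that extend $|\cdot|$ and do not exceed the norm. One of them is $y\mapsto\inf_{x\in J}(|x|+\|y-x\|)$. The infimum of a chain of such seminorms is another one. By Zorn's lemma there is a minimal one, $q$. We form $N$ with respect to $q$.

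Call a set $D\subset Y$ {\it good} if $N(y_1,\dots,y_n)=\sum q(y_k)$ whenever the $y_k$ are non-negative multiples of elements of $D$. The set $J$ is good. It suffices to show that if $D\supset J$ is good, then so is $D\cup\{y\}$ for any $y\in Y$. Indeed, two applications then give additivity.

Let $F$ run over the finite, possibly empty, tuples of non-negative multiples of elements of $D$, and put
$$q'(y):=\inf\nolimits_F\big(N(y,F)-N(F)\big).$$
Then $0\le q'\le q$, and $q'=q$ on $J$ because $D$ is good. We have
$$N(y+y',F,F')\le N(y,F)+N(y',F'),\qquad N(F,F')=N(F)+N(F'),$$
so $q'$ is subadditive. Also $N(ya,\|a\|F)\le\|a\|N(y,F)$, so $q'(ya)\le\|a\|q'(y)$. By minimality $q'=q$. This means that $N(y,F)=q(y)+N(F)$ for all $y$ and $F$. For $t_j\ge0$ we conclude that
$$N(t_1y,\dots,t_ky,F)\ge N\Big(\sum t_jy,F\Big)=\sum t_jq(y)+N(F).$$
So $D\cup\{y\}$ is good.\tr

\st{Theorem 3.6} {\it Every additive $\Om$-module $J$ is injective.}

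\tl Embed $J$ in an injective module $Y$ by Proposition 1.2, and take $q$ from Lemma 3.5. The morphism $P_J:Y\to J$ of Proposition 3.4 is the identity on $J$, and $|P_Jy|\le q(y)\le\|y\|$. To extend a morphism into $J$, extend it into $Y$ and compose with $P_J$.\tr

\head{4. Representing additive modules}

Until Proposition 4.4, $J$ is an additive $\Om$-module. Proposition 3.4 provides a projection $P_W$ onto each saturated submodule $W$. Call two submodules {\it orthogonal} if $|x+x'|^2\ge|x|^2+|x'|^2$ for all $x$ in the first and $x'$ in the second. By (3.3), $W$ is orthogonal to ${\rm Ker}\,P_W$. Conversely, $P_W$ vanishes on each submodule orthogonal to $W$, since 0 is then the nearest point.

\st{Lemma 4.1} {\it (a) If $\sum\|x_n\|<\infty$, $z=\sum x_n$ and $|z|=\sum|x_n|$, then all $x_n$ lie in $\la z\ra$.

(b) Each countable subset of $J$ lies in some $\la z\ra$.}

\tl (a) For $P:=P_{\la z\ra}$ we have $|z|=|Pz|\le\sum|Px_n|\le\sum|x_n|=|z|$. So $|Px_n|=|x_n|$, and $Px_n=x_n$ by (3.3).

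(b) Rescale the elements so that their norms are summable. Then use Lemma 3.1 and (a).\tr

\st{Lemma 4.2} {\it Let $g_1A,\dots,g_nA\subset J$ be pairwise orthogonal, and let $f_i$ be dominated maps with $f_i(g_i)=|g_i|$. Then, for $x_i\in g_iA$,}
$$\Big|\sum x_i\Big|=\sup\Big\{\Big|\sum f_i(x_ia_i)\Big|:\ a_i\in A,\ \sum a_ia_i^*\le1\Big\}.\eqno(4.1)$$

\tl Write $x_i=g_ic_i$, and fix a contractive row $(a_i)$. Take a localization with $S=\{g_i\}$ and with $S'$ containing all $c_i$ and $a_i$. We shall prove that
$$\Big|\sum x_i\Big|(\om)=\sup\Big\{\Big|\sum f_i(x_ib_i)(\om)\Big|:\ b_i\in B,\ \sum b_ib_i^*\le1\Big\}.\eqno(4.2)$$
This shows that, on a dense set and hence everywhere, $|\sum x_i|$ is at least $|\sum f_i(x_ia_i)|$ and at most the right side of (4.1). So (4.1) will follow.

Put $h_i:=\theta g_i$, and let $p_iB^*$ be the closure of $h_iB$. For $i\ne j$, orthogonality shows that the distance from $h_i$ to $p_jB^*$ is $\|h_i\|$. By Proposition 1.3, $p_jh_i=0$. Hence $p_jp_i=0$.

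The functional $h_ib\mapsto f_i(g_ib)(\om)$ on $h_iB$ is well defined and contractive. It is therefore given by a contraction $v_i\in B^{**}$, and we may assume that $v_i=v_ip_i$. We have $\|v_ih_i\|\ge h_i(v_i)=\|h_i\|$. By Proposition 1.3(b), $(1-v_i^*v_i)h_i=0$. So $(1-v_i^*v_i)p_i=0$, that is, $v_i^*v_i=p_i$.

Put $h:=\sum h_ic_i$. Then $\|h\|=|\sum x_i|(\om)$. Since the $p_i$ are orthogonal,
$$\sum f_i(x_ib_i)(\om)=h\Big(\sum b_iv_i\Big),\qquad\Big\|\sum b_iv_i\Big\|^2=\Big\|\sum b_iv_iv_i^*b_i^*\Big\|\le1.$$
This gives `$\ge$' in (4.2). Conversely, let $b\in B$ be a contraction. The row $b_i:=bv_i^*$ over $B^{**}$ is contractive, and $h(\sum b_iv_i)=h(b\sum p_i)=h(b)$. By Kaplansky's density theorem, this row is a weak* limit of contractive rows over $B$. This gives `$\le$'.\tr

\st{Proposition 4.3} {\it For some $I$ there is a morphism $T:J\to\bb(E_I,C(\Om))$ with $|Tx|=|x|$. Its image is saturated and locally cyclic. If $A$ is commutative, or if $J=\la S\ra$ with $S$ countable, one can take $I$ to be a singleton.}

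\tl Choose a maximal family $(g_i)_{i\in I}$ of non-zero elements for which the $\la g_i\ra$ are pairwise orthogonal. Put $J_0:=\sum g_iA$. Then $\la J_0\ra=J$, since otherwise a non-zero element of the saturated submodule ${\rm Ker}\,P_{\la J_0\ra}$ could be added to the family. Take dominated $f_i$ with $f_i(g_i)=|g_i|$, and put
$$(Tx)(\xi):=\sum\nolimits_if_i\big((P_{\la g_i\ra}x)\xi_i\big)\qquad(x\in J,\ \xi\in E_I).$$
By Lemma 4.2, $|Tx|=|x|$ on $J_0$. For each fixed $\xi$, Proposition 1.1(c) extends the inequality $|(Tx)(\xi)|\le\|\xi\|\,|x|$ to $J$. So $T$ is a morphism into $\bb(E_I,C(\Om))$ with $|Tx|\le|x|$. A second use of Proposition 1.1(c) gives equality. The image is saturated by Proposition 1.1(a), and locally cyclic by Lemma 4.1(b).

If $J=\la S\ra$ with $S$ countable, then $J=\la z\ra$ by Lemma 4.1(b). In this case use the single generator $z$.

Now let $A$ be commutative. The last assertion of Proposition 3.4 gives $|\sum t_ig_i|=\sum|t_i|\,|g_i|$ for finite real combinations. Apply the Hahn--Banach--Kantorovich theorem to $\sum t_ig_i\mapsto\sum t_i|g_i|$. We obtain one dominated $f$ with $f(g_i)=|g_i|$ for all $i$. Put $(Tx)(a):=f(xa)$. If $z$ is the sum of finitely many $g_i$, then $f(z)=|z|$. By Lemma 4.2 with $n=1$ and by Proposition 1.1(c), $|Tx|=|x|$ on $\la z\ra$. By Lemma 4.1(a), $\la z\ra$ contains these $g_i$. So the equality holds on $J_0$, and therefore on $J$.\tr

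\st{Proposition 4.4} {\it All saturated submodules of $\bb(A,C(\Om))$, and all locally cyclic saturated submodules of $\bb(E_I,C(\Om))$, are additive.}

\tl In $\bb(A,C(\Om))$, evaluation at 1 gives $|\va a+\psi b|\ge|\va(a)+\psi(b)|$. This proves the first assertion.

For the second, we first show that $N(\va a,\va b)=|\va a|+|\va b|$ for $\va\in\bb(E_I,C(\Om))$ and $a,b\in A$. By scaling, we may assume that $a,b$ are contractions. Let $\xi,\eta,\zeta$ be contractive rows, regarded as finite $1\times n$ matrices. Put $\Delta:=(1-\xi^*\xi)^{1/2}\in M_n(A)$. For $|s|^2+|t|^2=1$, the row
$$s\xi+ta\eta\Delta^2=\begin{pmatrix}s&ta\eta\Delta\end{pmatrix}\begin{pmatrix}\xi\\ \Delta\end{pmatrix}$$
is contractive. Hence
$$|\va(a\eta)-\va(a\eta\xi^*\xi)|\le r_\xi:=(|\va|^2-|\va(\xi)|^2)^{1/2}.$$
The same holds for $b$ and $\zeta$. Since $\eta\xi^*$ and $\zeta\xi^*$ are contractions in $A$,
$$|\va(a\eta)+\va(b\zeta)|\le|(\va a)\eta\xi^*+(\va b)\zeta\xi^*|+2r_\xi\le N(\va a,\va b)+2r_\xi.$$
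By exhaustion, $\inf_\xi r_\xi=0$. Taking the supremum over $\eta$ and $\zeta$, we obtain the desired equality.

For arbitrary $x,y$ it follows that
$$N(x,y)\ge|x|+|y|-2|x-\va a|-2|y-\va b|.$$
If $x,y\in\la\va\ra$, Proposition 1.1(b) gives $N(x,y)=|x|+|y|$.\tr

{\bf Proof of Theorem I.}
\tl Theorems 2.1 and 3.6 give (i)$\Leftrightarrow$(ii). Propositions 4.3 and 4.4 give (ii)$\Leftrightarrow$(iii) and the remaining assertions, except for the identification with bands.

The modulus in the order complete lattice $\bb(C(K),C(\Om))$ is $[\va](g)=\sup_{|a|\le g}|\va(a)|$ for $g\ge0$. Thus $|\va|=[\va](1)$. A band is closed and is stable under both actions. It is stable under mixings, since disjointness can be checked after multiplication by the members of a partition. So bands are saturated.

Conversely, let $W$ be saturated, $\va\in W$ and $\psi\in{\rm Ker}\,P_W$. By Proposition 3.4, the positive operators $[\va]+[\psi]-[\va\pm\psi]$ vanish at 1, so they are zero. These two equalities imply that $\va$ and $\psi$ are disjoint. Thus $W$ has a disjoint complement, and so it is a band.\tr

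{\bf Proof of Theorem II.}
\tl (i)$\Rightarrow$(ii). By Theorem 2.1, $J$ is a full additive $\Om$-module. Since $J$ is indecomposable, $\Om$ has at most one point. Now use (1.1).

(ii)$\Rightarrow$(i). Theorem 3.6 gives injectivity. Non-zero vectors from two different $l_\infty$-summands would violate (ii).

(ii)$\Rightarrow$(iii). Take the first map $T$ constructed in Proposition 4.3, with $\Om$ a point. It sends $\la g_i\ra$ onto a closed submodule $p_iA^*$ of the $i$-th coordinate. So $T(J)=L_1(\bp)$.

Let $\tau$ be a tracial state, extended normally to $A^{**}$. Fix finitely many indices, let $s:=\sum\tau(p_i)$ over these indices, and let $x_i$ be $p_i\tau$ in the $i$-th coordinate. Then $\|x_i\|=\tau(p_i)$. For contractions $b_i$ and a contractive row $(a_i)$, the Cauchy--Schwarz inequality gives
$$\Big|\sum\tau(b_ia_ip_i)\Big|\le s^{1/2}\Big(\sum\tau(a_i^*a_i)\Big)^{1/2}=s^{1/2}\,\tau\Big(\sum a_ia_i^*\Big)^{1/2}\le s^{1/2}.$$
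So $\|\sum x_ib_i\|\le s^{1/2}$. Additivity gives $s\le s^{1/2}$, which proves $(*)$.

(iii)$\Rightarrow$(ii). Fix finitely many indices. There are partial isometries $v_i\in A^{**}$ with $v_i^*v_i=p_i$ and with pairwise orthogonal ranges. On the properly infinite summand of $A^{**}$ this always holds. On the finite summand, $(*)$ shows that the centre-valued traces of the $p_i$ have sum at most 1. The $v_i$ are then found one by one, since the centre-valued trace determines the comparison of projections \cite[V.2]{Ta}.

The map $(\va_i)\mapsto\sum v_i\va_i$ is a morphism from these coordinates of $L_1(\bp)$ into $A^*$. It is isometric. Indeed, a contraction $b$ gives the contractive row $(bv_i)$, and a contractive row $(a_i)$ gives the contraction $b=\sum a_iv_i^*$ with $bv_i=a_ip_i$. By Kaplansky's theorem, both norms can be computed over $A^{**}$. Since $A^*$ satisfies (ii), so does a dense submodule of $L_1(\bp)$, and hence $L_1(\bp)$ itself.

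It remains to compare $L_1(\bp)$ and $L_1(\mathbf q)$. The dual $V(\bp)$ of $L_1(\bp)$ is the Hilbert $A^{**}$-module of rows $(v_i)$ with $v_i\in A^{**}p_i$ and $\sum v_iv_i^*$ bounded. We use Paschke's inequality \cite[Thm.~2.8]{Pa}: a contractive morphism $\pi$ between Hilbert $C^*$-modules satisfies
$$\la\pi x,\pi x\ra\le\la x,x\ra.\eqno(4.3)$$
The adjoint $V(\mathbf q)\to V(\bp)$ of an isometric isomorphism is weak* continuous, and hence $A^{**}$-linear. By (4.3), applied to it and to its inverse, it preserves inner products. It is therefore right multiplication by a matrix $w$ with $ww^*={\rm diag}(q_j)$, and surjectivity gives $w^*w={\rm diag}(p_i)$. Conversely, such a $w$ defines a weak* continuous isometric isomorphism, and we take its preadjoint.\tr

\head{5. Flat modules}

Let $Z$ be a $\mu$-module, and write $L_\infty(\mu)=C(\Om)$. For $f\in Z^*$ and $z\in Z$, the measure $E\mapsto f(\chi_Ez)$ has a density $[f,z]$, and $|[f,z]|\le\|f\|\,|z|$. Put
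$$|f|:=\sup\{|[f,z]|:\ |z|\le1\}\in L_\infty(\mu).$$
Considering $(|z|+\e)^{-1}z$, we see that $|[f,z]|\le|f|\,|z|$. Hence $\|f\|=\|\,|f|\,\|_\infty$. With the dual action of $L_\infty(\mu)$, this makes $Z^*$ an $\Om$-module. The mixing of a family $(f_\nu)$ is $z\mapsto\sum f_\nu(e_\nu z)$.

\st{Lemma 5.1} {\it The $\Om$-module $Z^*$ is additive if and only if $(**)$ holds.}

\tl Both $\rho$ and $\sigma(x,y):=\int\max(|x|,|y|)\,d\mu$ are norms on $Z\oplus Z$, equivalent to the usual ones. They coincide if and only if their dual norms do. The definition of $\rho$ gives
$$\rho^*(f,g)=\sup\nolimits_{\|a\|,\|b\|\le1}\|fa+gb\|=\|N(f,g)\|_\infty.$$
Clearly, $\sigma^*(f,g)\le c:=\|\,|f|+|g|\,\|_\infty$. By exhaustion there are $x,y$ with $|x|,|y|\le1$ and a set $E$, with $0<\mu(E)<\infty$, on which $|[f,x]|+|[g,y]|>c-\e$. Multiply $x$ and $y$ by $\chi_E$ and by suitable unimodular functions. Then $\sigma(x,y)\le\mu(E)$ and $f(x)+g(y)\ge(c-\e)\mu(E)$. So $\sigma^*(f,g)=c$.

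Thus $(**)$ means that $N(f,g)$ and $|f|+|g|$ always have equal uniform norms. Applying this to $ef$ and $eg$ for all projections $e$, we see that it means equality of these functions.\tr

\st{Lemma 5.2} {\it Suppose that the dual of a left Banach module $Z$ is a full $\Om$-module. Then this structure arises, as above, from a $\mu$-module structure on $Z$.}

\tl Each projection $e\in C(\Om)$ is an $M$-projection on $Z^*$. It is therefore the adjoint of an $L$-projection $z\mapsto ez$ on $Z$. By linearity and continuity we obtain an action of $C(\Om)$ on $Z$, commuting with $A$. The function $m_z(e):=\|ez\|$ is finitely additive.

Let $(e_\nu)$ be a partition. A functional vanishing on all $e_\nu Z$ is zero, so these subspaces span a dense subspace of $Z$. The equality $\sum m_z(e_\nu)=\|z\|$ holds on this span, and by continuity on $Z$. Hence $m_z$ is a normal measure on $\Om$. By fullness, each $e\ne0$ has $m_z(e)>0$ for some $z$. So $\Om$ is hyperstonean, and $C(\Om)=L_\infty(\mu)$, with the normal measures corresponding to $L_1(\mu)$ \cite[III.1]{Ta}.

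Let $|z|$ be the density of $m_z$, so that $\int_E|z|\,d\mu=\|\chi_Ez\|$. The axioms of a $\mu$-module follow by integrating over arbitrary sets $E$. (For $|fz|=|f|\,|z|$, start with step functions.) The given $C(\Om)$-valued norm on $Z^*$ agrees with the induced one, since both are determined by the numbers $\|ef\|$.\tr

Next we recall direct integrals. Let $A$ be separable, let $(\Gamma,\mu)$ be $\sigma$-finite, and let $\Phi$ be the left module of finitely supported sequences in $A$. Let $q_t$, $t\in\Gamma$, be seminorms on $\Phi$ such that $q_t(a\xi)\le\|a\|q_t(\xi)$ and all functions $t\mapsto q_t(\xi)$ are measurable. Let $Z_t$ be the Hausdorff completion of $(\Phi,q_t)$. The {\it $L_1$-direct integral} of the $Z_t$ is the Hausdorff completion of the space of step functions $x:\Gamma\to\Phi$ with $\|x\|:=\int q_t(x(t))\,d\mu<\infty$. It is a $\mu$-module, with $|x|(t)=q_t(x(t))$ for step functions.

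\st{Lemma 5.3} {\it Let $A$ be separable. Every separable $\mu$-module is an $L_1$-direct integral. An $L_1$-direct integral satisfies $(**)$ if and only if almost all $Z_t$ are elementary.}

\tl Let $(z_n)$ be dense in a $\mu$-module $Z$. Restrict $\mu$ to the $\sigma$-finite union of the supports of the $|z_n|$. Let $A_0$ be a countable dense unital subalgebra of $A$ over $\mathbb Q+i\mathbb Q$, and let $\Phi_0\subset\Phi$ consist of the sequences in $A_0$. For $\xi\in\Phi_0$ choose a representative $t\mapsto q_t(\xi)$ of $|\sum\xi_nz_n|$. Outside one null set, these satisfy the countably many seminorm inequalities over $A_0$. So they extend by continuity to seminorms $q_t$ on $\Phi$. The map $\chi_E\xi\mapsto\chi_E\sum\xi_nz_n$ extends to the required isomorphism, and it preserves $|\cdot|$.

Now let $Z$ be any direct integral, and let $\rho_t$ be the function $\rho$ of $Z_t$. For $\xi,\eta\in\Phi$, the number $\rho_t(\xi,\eta)$ is the infimum of the countably many expressions
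$$\sum q_t(\zeta_k)+q_t\Big(\xi-\sum a_k\zeta_k\Big)+q_t\Big(\eta-\sum b_k\zeta_k\Big),\eqno(5.1)$$
where $\zeta_k\in\Phi_0$ and $a_k,b_k$ are contractions in $A_0$. So it is measurable in $t$. We claim that, for integrable step functions $x,y$,
$$\rho(x,y)=\int\rho_t(x(t),y(t))\,d\mu.\eqno(5.2)$$
The left side is the infimum of the analogous expressions in $Z$, with step functions in place of the $\zeta_k$. This gives `$\ge$'. By subadditivity and continuity of $\rho$, it suffices to prove `$\le$' for $x=\chi_E\xi$ and $y=\chi_E\eta$ with $\mu(E)<\infty$. Split $E$ into countably many sets $E_j$, on each of which one expression (5.1) is less than $\rho_t(\xi,\eta)+\e$. Then
$$\rho(\chi_{E_j}\xi,\chi_{E_j}\eta)\le\int_{E_j}(\rho_t(\xi,\eta)+\e)\,d\mu.$$
Summing over $j$ and letting $\e\to0$, we get (5.2).

We always have $\rho_t(\xi,\eta)\ge\max(q_t(\xi),q_t(\eta))$. By (5.2) and density, $(**)$ holds exactly when this is an equality almost everywhere for all $\xi,\eta\in\Phi_0$. That means that almost all $Z_t$ are elementary.\tr

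For the commutative case we use the following standard facts \cite[Ch.~2]{DG}. Let $Z$ be a Banach $C(K)$-module. Its fibre at $t\in K$ is its quotient by the closed span of the elements $az$ with $a(t)=0$. Write $z(t)$ for the image of $z$. The function $t\mapsto\|z(t)\|$ is upper semicontinuous. Moreover, $Z$ is the module of continuous sections of an upper semicontinuous Banach bundle, with these fibres and the norm $\max_t\|z(t)\|$, if and only if $\|az+(1-a)z'\|\le\max(\|z\|,\|z'\|)$ for all $z,z'$ and $0\le a\le1$. By duality, the latter condition is equivalent to
$$\|fa\|+\|f(1-a)\|=\|f\|\qquad(f\in Z^*,\ 0\le a\le1).\eqno(5.3)$$

{\bf Proof of Theorem III.}
\tl A module $Z$ is flat exactly when $Z^*$ is injective. So (a) follows from Theorem I and Lemmas 5.1 and 5.2. Then (b) follows from Lemma 5.3. By Lemma 5.1 for a one-point measure space, $Z$ is elementary exactly when the norm of $Z^*$ is additive. Together with Theorem II, this gives the first assertion of (c).

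Let $A=C(K)$. If $Z$ is elementary, Proposition 4.3 embeds $Z^*$ in the module of measures $C(K)^*$. Hence (5.3) holds. The dual of the fibre at $t$ consists of the $f\in Z^*$ with $fa=a(t)f$ for all $a$. These are multiples of the point mass at $t$, so the fibre has dimension at most one.

Conversely, suppose that (5.3) holds and that all fibres have dimension at most one. By (5.3), for $f\in Z^*$ the map $a\mapsto\|fa\|$ is additive on $C(K)_+$. It thus defines a measure $m_f$ of mass $\|f\|$. If $a$ is continuous and $a(t)>\|z(t)\|$ for all $t$, then $|f(z)|=|(fa)(a^{-1}z)|\le\int a\,dm_f$. By upper semicontinuity,
$$|f(z)|\le\int\|z(t)\|\,dm_f(t).\eqno(5.4)$$

Take $f,g\in Z^*$, elements $x,y$ of the unit ball of $Z$, and $\e>0$. At each point, one of $x(t),y(t)$ is a multiple of the other by a scalar of modulus at most 1. So $K$ has a finite open cover $(V_j)$ such that
$$\|(x-\alpha_jz_j)(t)\|<\e,\qquad\|(y-\beta_jz_j)(t)\|<\e\qquad(t\in V_j),$$
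where $z_j\in\{x,y\}$ and $|\alpha_j|,|\beta_j|\le1$. Choose disjoint compact sets $K_j\subset V_j$ whose union has a complement of $(m_f+m_g)$-measure less than $\e$. Choose continuous functions $0\le c_j\le1$, with disjoint supports, such that $c_j=1$ on $K_j$. The elements
$$z:=\sum c_jz_j,\qquad a:=\sum\alpha_jc_j,\qquad b:=\sum\beta_jc_j$$
have norms at most 1. By (5.4), $|f(x-az)|\le\e(\|f\|+2)$ and $|g(y-bz)|\le\e(\|g\|+2)$. Therefore
$$\|fa+gb\|\ge|f(x)+g(y)|-\e(\|f\|+\|g\|+4).$$
So the norm of $Z^*$ is additive, and $Z$ is elementary.\tr

\head{6. Some consequences, and a counter-example}

Let $H$ be a left Hilbert $C^*$-module over $A$. Its bidual is a self-dual Hilbert $A^{**}$-module, and so is unitarily and weak* homeomorphically isomorphic to some $V(\bp)$; see \cite[\S8.5]{BLM} and \cite[Thm.~3.12]{Pa}. Thus $H^*\cong L_1(\bp)$. The number $\dim_\tau H:=\sum\tau(p_i)$ is the von Neumann dimension of $H$ with respect to the tracial state $\tau$.

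\st{Corollary 6.1} {\it A Hilbert $C^*$-module $H$ is flat if and only if $\dim_\tau H\le1$ for all tracial states $\tau$. All Hilbert $C^*$-modules over $A$ are flat if and only if $A$ has no tracial state.}

\tl First, $H^*$ is indecomposable. Otherwise $H$ would be the $l_1$-sum of non-zero submodules $H_1$ and $H_2$. For $x\in H_1$ and $y\in H_2$, (4.3) gives $\la x,x\ra\le\la x+ty,x+ty\ra$ for all real $t$. So $\la x,y\ra+\la y,x\ra=0$, and $\|x+y\|^2\le\|x\|^2+\|y\|^2$. For non-zero $x,y$ this contradicts $\|x+y\|=\|x\|+\|y\|$.

Condition $(*)$ is invariant under Murray--von Neumann equivalence, so Theorem II gives the first assertion. For the second, note that $\dim_\tau(A\oplus A)=2$.\tr

\st{Corollary 6.2} {\it A separable right Banach module is injective if and only if it is isometrically isomorphic to a finite $l_\infty$-sum of closed submodules of $A^*$.}

\tl Such sums are injective by Propositions 1.2 and 1.3(a). Conversely, a separable injective module is a full additive $\Om$-module. An infinite $\Om$ has an infinite partition, and mixings would then produce a copy of $l_\infty$. So $\Om$ is finite. Apply Corollary 3.2 to the summand at each point.\tr

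Now let $A$ be a $C^*$-algebra without identity, such as $c_0$, and let $\tilde A$ be its $C^*$-unitization. Say that a right module $J$ is {\it normed by $A$} if $\|x\|=\sup\{\|xa\|:a\in A,\ \|a\|\le1\}$ for all $x$. Such a module is a unital contractive $\tilde A$-module. Using an approximate identity, one sees that essential modules, and duals of essential modules, are normed by $A$.

\st{Proposition 6.3} {\it A Banach module $J$ normed by $A$ is extremely injective among all contractive $A$-modules if and only if it is injective over $\tilde A$. An essential left module is extremely flat with respect to all contractive $A$-modules if and only if it is flat over $\tilde A$.}

\tl The second assertion follows from the first by duality, and `only if' is clear. Let $J$ be injective over $\tilde A$. Let $M$ be the space of bounded morphisms $m:A\to J$, with the $\tilde A$-action $(mb)(a):=m(ba)$. The morphism $x\mapsto(a\mapsto xa)$ embeds $J$ isometrically in $M$, so it has a contractive left inverse morphism $R$.

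Let $X\subset Y$ be contractive $A$-modules, and let $\va:X\to J$ be a bounded morphism. The spans of $XA$ and $YA$ are unital contractive $\tilde A$-modules. So the restriction of $\va$ to the first extends to a morphism $\psi_0$ on the second, with $\|\psi_0\|\le\|\va\|$. Then $\psi(y):=R(a\mapsto\psi_0(ya))$ is a morphism on $Y$ that extends $\va$ and has the same norm.\tr

For instance, let $1<p<\infty$. The $c_0$-module $l_p$ is flat with respect to homogeneous modules \cite{He2}, but it is not flat with respect to all modules. Indeed, its dual is strictly convex, hence indecomposable, and two coordinate vectors violate condition (ii) of Theorem II.

Finally, although Theorem 2.1 holds for all unital Banach algebras, Theorem 3.6 does not extend even to uniform algebras.

\st{Example 6.4} Let $A$ be the disc algebra, with coordinate function $z$. Define $\delta,\delta'\in A^*$ by $\delta(a):=a(0)$ and $\delta'(a):=a'(0)$. The one-dimensional submodule $\co\delta$ has an additive norm. We have $\delta z=0$ and $\delta'z=\delta$. A morphism $P:A^*\to\co\delta$ fixing $\delta$ would give $\delta=P(\delta'z)=(P\delta')z=0$. So $\co\delta$ is not injective.

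\end{document}
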